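\documentclass[12pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Hadwiger's covering problem and the distance to the cube]
{Improved bounds for Hadwiger's covering problem in terms of the distance to the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
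Hadwiger's covering problem asks whether $2^n$ translates of the interior of a
convex body $K\sub\R^n$ always suffice to cover $K$. Gorodzha recently proved that
$O(2^n n\ln n)$ translates suffice.

We show that, up to logarithms, the factor $n$ can be replaced by an affine
invariant $D(K)$ which measures, through volumes and covering numbers, how far
$K$ is from a parallelotope. Our bound is never of larger order than Gorodzha's,
and it is polynomially smaller when $D(K)\le n^{1-\eps}$. For example, a convex
body which fills a polynomially small fraction of a parallelotope is covered by
$O(2^n\ln^4 n)$ translates of its interior. The main step is an entropy argument
showing that a large cluster of points of $K$ forces one of its members to be
illuminated by unusually many directions.

Combining this with a decomposition into boxes, we also obtain a polynomial
improvement under a purely volumetric hypothesis. It applies to all bodies that
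contain, or are contained in, a parallelotope whose volume differs from theirs by
a factor of at most $\exp(n^{1-\eps})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hadwiger's covering problem}

By a convex body we mean a compact convex subset of $\R^n$ with non-empty
interior. For $A,B\sub\R^n$, let $N(A,B)$ be the least number of translates of
$B$ whose union contains $A$. We write $|A|$ for volume, $\#A$ for cardinality,
and $Q=[0,1]^n$. A parallelotope is an invertible affine image of $Q$. The
letters $c,C$ denote positive universal constants, which may change from line to
line.

The following conjecture goes back to Levi \cite{Levi}, who proved it in the
plane, and to Hadwiger \cite{Hadwiger}.

\begin{conjecture*}
Every convex body $K\sub\R^n$ satisfies $N(K,\intr K)\le 2^n$, with equality only
for parallelotopes.
\end{conjecture*}

By a theorem of Boltyanski, $N(K,\intr K)$ is also the least number of directions
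needed to illuminate the boundary of $K$; see the survey \cite{BK}. For recent
work in dimension three, see \cite{AHZ}.

The covering theorem of Rogers \cite{Rogers,RZ} gives the bound $O(2^nn\ln n)$
for centrally-symmetric bodies and $O(4^n\sqrt n\ln n)$ in general. Huang,
Slomka, Tkocz and Vritsiou \cite{HSTV} lowered the latter to
$C4^ne^{-c\sqrt n}$. An exponential gain follows from the work of Campos, van
Hintum, Morris and Tiba \cite{CHMT} and the solution of the slicing problem
\cite{KL}, and Fu and Li \cite{FL} obtained the explicit base $27/8$. The best
general result is due to Gorodzha \cite{Gorodzha}, who proved Nasz\'odi's
fractional version of the conjecture \cite{Naszodi09} and deduced that
\begin{equation}\label{eq:Gorodzha}
N(K,\intr K)\le 2^n\bigl(n\ln n+n\ln\ln n+O(n)\bigr).
\end{equation}

What separates \eqref{eq:Gorodzha} from the conjectured bound is the factor
$n\ln n$, which is lost when a fractional covering is turned into a genuine one.
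For translative coverings of the whole space, a loss of this order is unavoidable
\cite{OpenAI}. In Hadwiger's problem the loss matters only when the fractional
bound $2^n$ is nearly attained, and it is attained exactly by parallelotopes
\cite{AS,Gorodzha}. This makes bodies that resemble a parallelotope a natural
test case. Livshyts and Tikhomirov \cite{LT} proved the conjecture in a small,
dimension-dependent, Banach--Mazur neighborhood of the cube. We consider much
weaker notions of resemblance, which impose no symmetry and allow $K$ to miss all
but a tiny fraction of the cube.

\subsubsection{\textbf{Main results}}

For a convex body $K\sub\R^n$, put
\[
D(K)=\inf_P\,\ln\left(N(K,P)^2\,\frac{|P|}{|K|}\right),
\]
where $P$ runs over all parallelotopes. Thus $D(K)$ is small if $K$ can be
covered by few translates of a parallelotope without much waste of volume. It is
a non-negative affine invariant, and
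\begin{equation}\label{eq:Dn}
D(K)\le Cn\qquad\text{for every convex body }K\sub\R^n.
\end{equation}
Indeed, $K$ is covered by $e^{Cn}$ translates of an $M$-ellipsoid of the same
volume (see \cite{MP}), and a ball of volume one is covered by $e^{Cn}$
translates of $Q$.

\begin{thm}\label{thm:main}
Let $n\ge3$, let $K\sub\R^n$ be a convex body, and set $d=D(K)+\ln n$. Then
\[
N(K,\intr K)\le C\,2^n\,d\,\ln^2\left(2+\frac nd\right)\ln n .
\]
\end{thm}

By \eqref{eq:Dn}, the right hand side is always $O(2^nn\ln n)$. It is
$o(2^nn\ln n)$ when $D(K)=o(n)$, and it is $O_\eps(2^nn^{1-\eps}\ln^3n)$ when
$D(K)\le n^{1-\eps}$ for a fixed $0<\eps<1$. The simplest instance is the
following.

\begin{cor}\label{cor:subset}
Let $n\ge3$ and let $K\sub\R^n$ be a convex body contained in a parallelotope
$P$. Then
\[
N(K,\intr K)\le C\,2^n\,\ln\left(\frac{n|P|}{|K|}\right)\ln^3n .
\]
In particular, if $|K|\ge n^{-a}|P|$ for a fixed $a>0$, then the conjectured
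bound holds up to a factor $O_a(\ln^4n)$.
\end{cor}

Further examples come from the evident inequalities
$D(K_1\times K_2)\le D(K_1)+D(K_2)$ and $D(K')\le D(K)+\ln(|K|/|K'|)$ for
$K'\sub K$. Thus one may take the product of a cube with an arbitrary
$m$-dimensional body, pass to any convex body inside it of relative volume at
least $e^{-m}$, and still have $D\le Cm$.

We stress what is not proved here. We do not settle the conjecture, and for
bodies with $D(K)$ of order $n$ Theorem \ref{thm:main} only recovers the order of
\eqref{eq:Gorodzha}. In Section \ref{sec:remarks} we formulate a stability
statement that would extend the polynomial improvement to all convex bodies.

\subsection{Sums with a large subset of the cube}

The factor $n\ln n$ in \eqref{eq:Gorodzha} is the logarithm of the size of a fine
net of $K$. We shall need such a net only for the points that are hard to
illuminate, and we show that these have a much smaller one. The reason is that
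illumination is invariant under scaling. If $x,x',y\in K$, then
$(y-x)+\delta(x'-x)$ lies in the tangent cone of $K$ at $x$ for \emph{every}
$\delta\ge0$. Hence a cluster of points near $x$, however small its diameter, can
be magnified until it adds a substantial volume of directions to this cone.

\subsubsection{\textbf{A lower bound for the added volume}}

The next result quantifies this. We write $t_+=\max(t,0)$.

\begin{prop}\label{prop:sum}
There are universal constants $0<c_0<1<C_0$ with the following property. Let
$m\ge C_0$, and let $T\sub Q$ be a Borel set with $|T|\ge e^{-c_0m}$. Let
$B\sub\R^n$ be a finite set with $\ln\#B\ge C_0m\ln^2(2+n/m)$, such that
\begin{equation}\label{eq:sep}
\|x-x'\|_1\le16m\quad\text{and}\quad\sum_{i=1}^n(x_i-x_i')_+\ge m
\end{equation}
for all distinct $x,x'\in B$. Then, for some $x\in B$,
\[
\left|(T+B-x)\cap[0,\tfrac54]^n\right|\ge e^{c_0m}.
\]
\end{prop}

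The point is that the volume is gained without crossing any of the $n$ coordinate
hyperplanes. In the application, these will correspond to the boundary of the
region from which we sample directions.

\subsection{Closeness in volume}

One can dispense with covering numbers in the hypothesis, at the price of a
weaker dependence on the distance. Put
\[
\Delta(K)=\inf_P\,\ln\frac{|\conv(K\cup P)|}{|K\cap P|},
\]
where $P$ again runs over all parallelotopes. If $P\sub K$ or $K\sub P$, then
$\Delta(K)\le\bigl|\ln(|K|/|P|)\bigr|$.

\begin{thm}\label{thm:volume}
For every $n\ge3$ and every convex body $K\sub\R^n$,
\[
N(K,\intr K)\le C\,2^n\,n^{2/3}\bigl(1+\Delta(K)\bigr)^{1/3}\ln^4n .
\]
\end{thm}

Section \ref{sec:sum} contains the proof of Proposition \ref{prop:sum}. In
Section \ref{sec:Hadwiger} we combine it with Gorodzha's fractional covering and
prove Theorem \ref{thm:main} and Corollary \ref{cor:subset}. Theorem
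\ref{thm:volume} is proved in Section \ref{sec:volume}, and Section
\ref{sec:remarks} collects some remarks and questions.

\section{\label{sec:sum}Bounding the volume of the sum}

In this section we prove Proposition \ref{prop:sum}. We add to a random point $Y$
of $T$ the difference of two random points of $B$. To keep the sum in the
positive orthant, we require these two points to agree in each coordinate, with a
precision that increases as the corresponding coordinate of $Y$ approaches zero.
This is reminiscent of the conditioning on random coordinates used in
\cite{Montanari}. Here the precision is itself randomized in a smooth way, so
that the conditioning costs only a second order term.

\begin{proof}[Proof of Proposition \ref{prop:sum}]
Set $\rho=10^{-3}$ and $c_0=\rho^2/64$. We shall choose a universal constant
$A\ge10$ first, and then $C_0$ depending on $A$. The constants $C$ in this proof
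depend on neither. Put
\[
a=\ln\frac1{|T|}\le c_0m,\qquad \lambda=\ln\left(2+\frac nm\right),\qquad
M=4A\lambda .
\]
After translating $B$, we may assume that $0\in B$, so that $\|x\|_1\le16m$ for
all $x\in B$. Write $\Omega_x=(T+B-x)\cap[0,\frac54]^n$.

\smallskip
\noindent\emph{The random construction.}
Let $\Gamma$ have density $s^2e^{-s}/2$ on $(0,\infty)$, and let
$p=\PP(\Gamma\le A\lambda)$. Since $\EE e^{\Gamma/2}=8$, we have
$1-p\le8(2+n/m)^{-A/2}$. Therefore
\begin{equation}\label{eq:trunc}
p\ge\tfrac34,\qquad -n\ln p\le2n(1-p)\le2^{5-A/2}m .
\end{equation}
Let $S_1,\dots,S_n$ be copies of $\Gamma$ conditioned on
$\{\Gamma\le A\lambda\}$, let $Y$ be uniform on $T$, and let $X$ be uniform on
$B$, all independent. Since $\EE\Gamma^{-1}=\EE\Gamma^{-2}=\frac12$, we have
\begin{equation}\label{eq:moments}
\EE S_i^{-1}\le1,\qquad\EE S_i^{-2}\le1,\qquad\EE S_i(1+S_i)^2\le C .
\end{equation}
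Put $R_i=S_iY_i$. For $x\in B$ and $r\in(0,\infty)^n$, define
\[
j_i(x,r)=\left\lfloor\frac{Mx_i}{r_i}+\frac12\right\rfloor,\qquad
\beta(x,r)=\sum_{i\,:\,r_i<\rho}\min(1,|x_i|).
\]
For fixed $r$, partition $B$ into cells according to the vector
$(j_i(x,r))_{i\le n}$ and to whether or not $\beta(x,r)\le m/4$. Let $\cC(x,r)$
be the cell of $x$, and write $\cC=\cC(X,R)$. Finally, given $(X,Y,S)$, choose
$X'$ uniformly from $\cC$ and set
\[
U=Y+X'-X .
\]
Given $(Y,S)$, the pair $(X,X')$ is exchangeable. Any two points of $\cC$ differ
by at most $R_i/M\le Y_i/4$ in the $i$-th coordinate. Hence $U\in\Omega_X$, and
all the coordinates of $U$ are almost surely positive.

Let $\PP_0$ and $\EE_0$ refer to the same construction with $Y$ uniform on $Q$.
Then $\PP\le e^a\PP_0$, so by Jensen's inequality every positive random variable
$Z$ satisfies
\begin{equation}\label{eq:change}
\EE\ln Z\le a+\ln\EE_0Z .
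\end{equation}
As a first application, note that for $s\ge0$
\[
\int_0^1\left(1+\frac{s^2}{y^2}\right)^{1/4}dy
\le1+s\int_0^\infty\left((1+t^{-2})^{1/4}-1\right)dt\le1+3s,
\]
because the last integrand is at most $\min(t^{-1/2},t^{-2}/4)$. Taking
$Z=\prod_i(1+M^2X_i^2/Y_i^2)^{1/4}$ in \eqref{eq:change}, we get
\begin{equation}\label{eq:Theta}
\Theta:=\sum_{i=1}^n\EE\ln\left(1+\frac{M^2X_i^2}{Y_i^2}\right)
\le4a+192Mm\le200Mm .
\end{equation}

For $y\in(0,\infty)^n$, the function
\[
\kappa(r\mid y)=\prod_{i=1}^n\frac{r_i^2}{2y_i^3}\,e^{-r_i/y_i}
\]
is a probability density in $r\in(0,\infty)^n$. The density $f(y,r)$ of $(Y,R)$
equals $e^ap^{-n}\kappa(r\mid y)$ when $y\in T$ and $r_i\le A\lambda y_i$ for all
$i$, and it vanishes otherwise. Given $X=x$, the pair $(U,R)$ has density
\[
g_x(u,r)=\frac1{\#\cC(x,r)}\sum_{x'\in\cC(x,r)}f(u+x-x',r).
\]
Since $U\in\Omega_X$, we have
$\EE\left[\kappa(R\mid U)/g_X(U,R)\right]\le\max_x|\Omega_x|$. Jensen's
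inequality now gives
\begin{equation}\label{eq:split}
\ln\max_{x\in B}|\Omega_x|\ge
\EE\ln\frac{\kappa(R\mid U)}{f(Y,R)}+\EE\ln\frac{f(Y,R)}{g_X(U,R)}=:I_1+I_2 .
\end{equation}

\smallskip
\noindent\emph{The first term.}
Let $\xi_i=(X_i'-X_i)/Y_i\in[-\frac14,\frac14]$. Then
\[
\ln\frac{\kappa(R\mid U)}{\kappa(R\mid Y)}
=\sum_i\left(-3\ln(1+\xi_i)+\frac{S_i\xi_i}{1+\xi_i}\right)
\ge\sum_i\left((S_i-3)\xi_i-2S_i\xi_i^2\right).
\]
By exchangeability, $\EE[\xi_i\mid Y,S]=0$, so the linear terms have mean zero.
Moreover, $|\xi_i|$ is bounded both by $S_i/M$ and by $(|X_i|+|X_i'|)/Y_i$, and
hence
\[
|\xi_i|\le\frac{1+S_i}{M}\left(\min\Bigl(1,\frac{M|X_i|}{Y_i}\Bigr)
+\min\Bigl(1,\frac{M|X_i'|}{Y_i}\Bigr)\right).
\]
The triples $(X,Y,S)$ and $(X',Y,S)$ have the same law, and
$\min(1,t)^2\le2\ln(1+t^2)$ for $t\ge0$. By \eqref{eq:moments}, it follows that
$\sum_i\EE S_i\xi_i^2\le C\Theta/M^2$. Using \eqref{eq:trunc}, \eqref{eq:Theta}
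and $M\ge A$, we obtain
\begin{equation}\label{eq:I1}
I_1\ge-a-2^{5-A/2}m-\frac{Cm}{A}.
\end{equation}

\smallskip
\noindent\emph{The cells are typically large.}
Given $R$, the expectation of $\ln(\#B/\#\cC)$ is the Shannon entropy of the cell
of $X$. Let $\eta=e^{-\lambda}\le\frac12$, and define $q(0)=1-\eta$ and
$q(k)=\eta/(4k^2)$ for $k\in\Z\setminus\{0\}$. As $\sum_kq(k)\le1$, Gibbs'
inequality yields
\[
\EE\ln\frac{\#B}{\#\cC}\le\ln2-\sum_i\EE\ln q\bigl(j_i(X,R)\bigr).
\]
We have $-\ln q(0)\le2m/n$. If $k=\lfloor t+\frac12\rfloor\ne0$, then
$|t|\ge\frac12$ and $|k|\le2|t|$, so that $-\ln q(k)\le C\lambda\ln(1+t^2)$. We
use this with $t=MX_i/(S_iY_i)$, and integrate over $S_i$ by means of the
concavity of the logarithm and \eqref{eq:moments}. This gives
\[
\EE\ln\frac{\#B}{\#\cC}\le\ln2+2m+C\lambda\Theta\le CAm\lambda^2 .
\]
If $C_0$ is large enough in terms of $A$, then Markov's inequality shows that
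$\PP(\#\cC<e^m)\le\frac14$.

Under $\PP_0$ the variables $R_i$ are independent, and
$\PP_0(R_i<\rho)\le\rho\,\EE S_i^{-1}\le\rho$. Since $e^t-1\le2t$ on $[0,1]$,
inequality \eqref{eq:change} with $Z=e^{\beta(X,R)}$ gives
$\EE\beta(X,R)\le a+32\rho m\le m/16$. Thus
$\PP(\beta(X,R)>m/4)\le\frac14$. By the definition of the cells, the event
\[
G=\left\{\#\cC\ge e^m,\ \text{and }\beta(x,R)\le m/4\text{ for all }x\in\cC\right\},
\]
which depends only on $(X,R)$, has $\PP(G)\ge\frac12$.

\smallskip
\noindent\emph{The second term.}
Given $(X,U,R)$, the conditional probability that $X'=x'$ is
\[
\frac{f(U+X-x',R)}{\#\cC\cdot g_X(U,R)},\qquad x'\in\cC .
\]
Since $U+X=Y+X'$ and $T\sub Q$, this conditional law is supported on the set
\[
\cC^*=\left\{x'\in\cC\,:\,Y_i+X_i'-x_i'\le1\text{ for all }i\right\},
\]
which is determined by $(X,U,R)$. Its entropy is thus at most $\ln\#\cC^*$.
Writing $F=\#\cC^*/\#\cC$, we conclude that $I_2\ge-\EE\ln F$. Put
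$\bar F=\EE_0[F\mid R,X,X']\in(0,1]$. Applying \eqref{eq:change} to
$Z=F/\bar F$, we get
\begin{equation}\label{eq:I2a}
I_2\ge-a-\EE\ln\bar F .
\end{equation}

Under $\PP_0$, and given $(R,X,X')$, the variables $Y_i$ are independent, with
densities proportional to $y^{-3}e^{-R_i/y}$ on $[R_i/(A\lambda),1]$. If
$R_i\ge\rho$, this density is the product of $y^{-3}e^{-\rho/y}$ and a
non-decreasing function on $(0,1]$. Consequently, for such $i$ and for
$0\le t\le\frac12$,
\[
\PP_0(Y_i>1-t\mid R,X,X')
\ge\frac{\int_{1-t}^1y^{-3}e^{-\rho/y}\,dy}{\int_0^1y^{-3}e^{-\rho/y}\,dy}
\ge\frac{te^{-2\rho}}{\rho^{-2}}\ge\frac{\rho^2t}2 .
\]
Suppose that $G$ occurs, and let $x'\in\cC\setminus\{X'\}$. All coordinates of
$X'-x'$ lie in $[-\frac14,\frac14]$, and \eqref{eq:sep} gives
\[
\sum_{i\,:\,R_i\ge\rho}(X_i'-x_i')_+\ge m-\beta(X',R)-\beta(x',R)\ge\frac m2 .
\]
Hence $\PP_0(x'\in\cC^*\mid R,X,X')\le e^{-\rho^2m/4}$. It follows that
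$\bar F\le e^{-m}+e^{-\rho^2m/4}\le2e^{-\rho^2m/4}$ on $G$, and \eqref{eq:I2a}
gives
\begin{equation}\label{eq:I2}
I_2\ge\frac{\rho^2m}8-\ln2-a .
\end{equation}

Choose $A$ so that the last two terms of \eqref{eq:I1} add up to at most
$\rho^2m/32$ in absolute value. Then choose $C_0$ as required above, and so large
that $\ln2\le\rho^2C_0/32$. Since $2a\le\rho^2m/32$, inequalities
\eqref{eq:split}, \eqref{eq:I1} and \eqref{eq:I2} yield
$\ln\max_x|\Omega_x|\ge\rho^2m/32\ge c_0m$.
\end{proof}

\section{\label{sec:Hadwiger}Application to Hadwiger's covering problem}

We begin with two known results. The first is the inequality of Rogers and Zong
\cite{RZ}, combined with Rogers' bound \cite{Rogers}: for convex bodies
$L,T\sub\R^n$, $n\ge3$,
\begin{equation}\label{eq:RZ}
N(L,T)\le Cn\ln n\,\frac{|L-T|}{|T|}.
\end{equation}
The second is Gorodzha's fractional covering, which we normalize to be a
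probability measure.

\begin{thm}[{\cite[Proposition 1]{Gorodzha}}]\label{thm:Gorodzha}
Let $A,T\sub\R^n$ be non-empty compact sets with $|T|>0$. There is a probability
measure $\omega$ on $\R^n$ such that
\[
\omega\left(\{z\,:\,x\in z+T\}\right)\ge\frac{|T|}{|A+T|}\qquad\text{for all }x\in A .
\]
\end{thm}

We pass to genuine coverings by the usual random choice; compare
\cite{Rogers,AS,Naszodi16}.

\begin{lem}\label{lem:round}
Let $\Lambda\sub\R^n$ be finite, let $T$ be a convex body, and let $\omega$ be a
probability measure with $\omega(\{z:x\in z+T\})\ge p$ for all $x\in\Lambda$.
Then $N(\Lambda,T)\le k+e^{-pk}\#\Lambda$ for every integer $k\ge0$.
\end{lem}

\begin{proof}
Choose $k$ translates independently according to $\omega$. On average, at most
$e^{-pk}\#\Lambda$ points remain uncovered. Cover each of them separately.
\end{proof}

A \emph{box} is a product of compact intervals. Both of our theorems will follow
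from the next statement.

\begin{prop}\label{prop:boxes}
Let $n\ge3$ and $d\ge\ln n$. Let $K\sub\R^n$ be a convex body which meets some
translate of $Q$ in volume at least $e^{-d}$. Suppose that $A\sub K$ is covered
by at most $e^d$ boxes, and that the side lengths $\ell_1,\dots,\ell_n$ of each
of them satisfy
\[
\tfrac12\le\ell_i\le2\quad\text{for all }i,\qquad\prod_{i=1}^n(1+\ell_i)\le2^ne^d .
\]
Then $N(A,\intr K)\le C\,2^nd\ln^2(2+n/d)\ln n$.
\end{prop}

\begin{proof}
We may assume that $A$ is non-empty and that the barycenter of $K$ is the origin.
Then $-K\sub nK$, and so $K-K\sub(n+1)K$. Let $T_0$ be the intersection of $K$
with the given translate of $Q$, and put $T=(1-\frac1n)T_0$. Then
$T\sub(1-\frac1n)K$, $T\sub b+Q$ for some $b\in\R^n$, and
$|T|\ge e^{-d}/4\ge e^{-3d}$. Set
\[
m=\max(C_0,3/c_0)\,d,\qquad\eps=\frac1{1+16mn^3}.
\]
Let $\nu$ be the average, over the given boxes $\Pi$, of the uniform probability
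measures on $b+Q-\Pi$. On each of these sets, the density of $\nu$ is at least
$2^{-n}e^{-2d}$. Define
\[
V(x)=\left\{u\in\R^n\,:\,x+\eps u\in\left(1-\tfrac\eps n\right)K\right\},\qquad
E=\left\{x\in A\,:\,\nu(V(x))<n2^{-n}\right\}.
\]
We cover $A\setminus E$ and $E$ separately.

\smallskip
\noindent\emph{Covering $A\setminus E$.}
Let $\tau=\eps/(2n(n+1))$, and choose a maximal set $\Lambda_0\sub A\setminus E$
for which the sets $x+\tau K$, $x\in\Lambda_0$, are disjoint. They lie in
$(1+\tau)K$, so $\#\Lambda_0\le(1+1/\tau)^n$. By maximality,
\[
A\setminus E\sub\Lambda_0+\tau(K-K)\sub\Lambda_0+\tfrac{\eps}{2n}K .
\]
Apply Lemma \ref{lem:round} to $\Lambda_0$, the body $(1-\frac\eps n)K$ and the
image of $\nu$ under $u\mapsto-\eps u$, with $p=n2^{-n}$ and
$k=\lceil2^n\ln(1+1/\tau)\rceil$. We obtain
\begin{equation}\label{eq:easy}
N\left(A\setminus E,\left(1-\tfrac\eps{2n}\right)K\right)\le k+1\le C2^n\ln(nd).
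\end{equation}

\smallskip
\noindent\emph{The set $E$ contains no large cluster.}
Halve all the sides of one of the boxes $\Pi$, and let $E'$ be the part of $E$ in
one of the resulting $2^n$ smaller boxes. Put $\sigma_i=1$ if this smaller box
lies in the upper half of the $i$-th side, and $\sigma_i=-1$ otherwise. Let
$Q_\sigma$ be the box whose $i$-th side is $[0,\frac54]$ if $\sigma_i=1$, and
$[-\frac14,1]$ if $\sigma_i=-1$. Since the sides of $\Pi$ have length at least
$\frac12$,
\begin{equation}\label{eq:room}
Q_\sigma-x\sub Q-\Pi\qquad\text{for all }x\in E'.
\end{equation}
Let $J=8\exp\left(C_0m\ln^2(2+n/m)\right)$. We claim that, for every
$r\ge n^{-3}/4$, a subset of $E'$ whose pairwise $\ell_1$-distances lie in
$[r,4r]$ has at most $J$ elements.

Suppose otherwise. On such a subset, the values of $\langle\sigma,x\rangle$ lie
in an interval of length $4r$. Hence it contains a finite set $B_1$ with
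$\#B_1\ge J/8$ on which these values differ by at most $r/2$. For distinct
$x,x'\in B_1$ we have
\[
\sum_i\bigl(\sigma_i(x_i-x_i')\bigr)_+
=\frac{\|x-x'\|_1+\langle\sigma,x-x'\rangle}2\ge\frac r4 .
\]
Let $\delta=4m/r\le16mn^3$. In the coordinates with $\sigma_i=-1$, reflect $T-b$
by $y_i\mapsto1-y_i$, and $\delta B_1$ by $x_i\mapsto-x_i$. The reflected sets
satisfy the assumptions of Proposition \ref{prop:sum}. Reflecting back, we find
$x\in B_1$ such that the set
\[
\Omega=\bigl(T+\delta(B_1-x)\bigr)\cap(b+Q_\sigma)
\]
has volume at least $e^{c_0m}\ge e^{3d}$. Every $u\in\Omega-x$ has the form
$y-x+\delta(x'-x)$ with $y\in T$ and $x'\in B_1$. As $\eps(1+\delta)\le1$,
\[
x+\eps u=\eps y+\eps\delta x'+(1-\eps-\eps\delta)x
\in\eps\left(1-\tfrac1n\right)K+(1-\eps)K=\left(1-\tfrac\eps n\right)K .
\]
Thus $\Omega-x\sub V(x)$. By \eqref{eq:room}, also $\Omega-x\sub b+Q-\Pi$.
Therefore $\nu(V(x))\ge2^{-n}e^{d}\ge n2^{-n}$, contrary to $x\in E$. This proves
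the claim.

\smallskip
\noindent\emph{A small net for $E$.}
Taking a maximal $r$-separated subset, we see from the claim that every subset of
$E'$ of $\ell_1$-diameter at most $4r$ is a union of at most $J$ sets of diameter
at most $2r$, as long as $4r\ge n^{-3}$. The diameter of $E'$ is at most $n$.
After $\lceil4\log_2n\rceil$ such steps, each piece lies in a translate of
$n^{-3}Q$. Put $\theta=1/(n(n+1))$. Since $T_0$ lies in a translate of $Q$,
inequality \eqref{eq:RZ} gives
\[
N(n^{-3}Q,\theta K)\le N(n^{-3}Q,\theta T_0)
\le Cn\ln n\left(1+\frac{n+1}{n^2}\right)^ne^d\le Ce^dn\ln n .
\]
Altogether, $E$ is covered by at most
\[
e^d\cdot2^n\cdot J^{\lceil4\log_2n\rceil}\cdot Ce^dn\ln n\le2^ne^H,\qquad
H=Cd\ln^2\left(2+\frac nd\right)\ln n,
\]
translates of $\theta K$. Pick a point of $E$ in each translate that meets $E$.
This gives a set $\Lambda\sub K$ with $\#\Lambda\le2^ne^H$ and
$E\sub\Lambda+\theta(K-K)\sub\Lambda+\frac1nK$.

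\smallskip
\noindent\emph{Covering $E$.}
Apply Theorem \ref{thm:Gorodzha} to the sets $K$ and $(1-\frac2n)K$. Since
\[
\frac{\left|K+(1-\frac2n)K\right|}{\left|(1-\frac2n)K\right|}
=2^n\left(1+\frac1{n-2}\right)^n\le2^{n+3},
\]
we may use Lemma \ref{lem:round} for $\Lambda$ with $p=2^{-n-3}$ and
$k=\lceil2^{n+3}H\rceil$. Hence
\[
N\left(E,\left(1-\tfrac1n\right)K\right)
\le N\left(\Lambda,\left(1-\tfrac2n\right)K\right)\le2^{n+3}H+1+2^n .
\]
Together with \eqref{eq:easy}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a linear change of coordinates, we may assume that the number $N=N(K,Q)$
satisfies $N^2/|K|\le e^d$. Both $N$ and $N/|K|$ are at least $1$, so both are at
most $e^d$. One of the $N$ translates of $Q$ that cover $K$ meets $K$ in volume
at least $|K|/N\ge e^{-d}$. Now apply Proposition \ref{prop:boxes} with $A=K$ and
with these translates as the boxes.
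\end{proof}

Corollary \ref{cor:subset} follows, because $K\sub P$ implies
$D(K)\le\ln(|P|/|K|)$.

\section{\label{sec:volume}Closeness in volume}

To prove Theorem \ref{thm:volume}, we have to produce the boxes of Proposition
\ref{prop:boxes} from information about volumes alone. We do so by a branching
procedure in the spirit of the container algorithm of Kleitman and Winston
\cite{KW}, combined with Han's entropy inequality.

\begin{lem}\label{lem:containers}
Let $L\sub\R^n$ be a convex body, let $0<\gamma<\frac12$, and put
$k=\gamma^{-1}\ln|Q+L|$. Then $L$ is covered by at most $(2n+1)^k$ boxes, the
side lengths $\ell_i\ge0$ of each of which satisfy
\[
(1-2\gamma)\sum_{i=1}^n\ln(1+\ell_i)\le\ln|Q+L| .
\]
\end{lem}

\begin{proof}
For a convex set $F\sub L$ write $v(F)=|Q+F|$. This is at least $1$ if $F$ is
non-empty, and it does not change when $F$ is replaced by its closure. Let $F$ be
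non-empty, compact and convex. Let $\beta_i$ be the largest number, and
$\alpha_i$ the smallest, such that the sets
\[
F_i^+=F\cap\{x_i\ge\beta_i\},\qquad F_i^-=F\cap\{x_i\le\alpha_i\}
\]
satisfy $v(F_i^\pm)\ge(1-\gamma)v(F)$. These numbers exist by compactness and the
continuity of measure from above. Call the closures of the non-empty sets among
$F\cap\{x_i>\beta_i\}$ and $F\cap\{x_i<\alpha_i\}$, $i\le n$, the \emph{children}
of $F$. By continuity from below, each child $F'$ has $v(F')\le(1-\gamma)v(F)$.
The set $F$ is covered by its children and by the box
$\Pi(F)=\prod_i[\alpha_i,\beta_i]$, which we regard as empty if
$\alpha_i>\beta_i$ for some $i$.

Start from $F=L$ and repeat the construction for every child. The resulting tree
has depth at most $k$, and hence at most $(2n+1)^k$ nodes. The boxes attached to
its nodes cover $L$.

It remains to estimate the sides $\ell_i=\beta_i-\alpha_i$ of a non-empty box
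$\Pi(F)$. Let $U$ be uniform on $Q+F$, and let $s_i(U)$ be the length of the
chord of $Q+F$ through $U$ parallel to the $i$-th axis. We always have
$s_i(U)\ge1$. With probability at least $1-2\gamma$, the point $U$ lies in both
$Q+F_i^+$ and $Q+F_i^-$. In this case the chord contains a point with $i$-th
coordinate at least $\beta_i+1$ and a point with $i$-th coordinate at most
$\alpha_i$, so $s_i(U)\ge1+\ell_i$. Denote differential entropy by $h$. By the
chain rule, and since conditioning does not increase entropy,
\[
\ln|Q+F|=h(U)\ge\sum_ih\bigl(U_i\mid(U_j)_{j\ne i}\bigr)
=\sum_i\EE\ln s_i(U)\ge(1-2\gamma)\sum_i\ln(1+\ell_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Put $\Delta=1+\Delta(K)$ and $\gamma=(\Delta/n)^{1/3}$. We must show that
$N(K,\intr K)\le C2^nn\gamma\ln^4n$. If $\gamma>\frac14$, this follows from
\eqref{eq:Gorodzha}, so assume that $\gamma\le\frac14$. After an affine change of
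coordinates,
\[
|K\cap Q|\ge e^{-\Delta},\qquad|\conv(K\cup Q)|\le e^{\Delta}.
\]
Let $t=\gamma^2$ and $H=4n\gamma\ln n$. Note that $\Delta=n\gamma t\le H$ and
$e^H\ge n^4$. As $Q+tK\sub(1+t)\conv(K\cup Q)$, we have
\[
\ln|Q+tK|\le n\ln(1+t)+n\gamma t\le2nt .
\]
Apply Lemma \ref{lem:containers} to $L=tK$ and rescale. Since
$(1-2\gamma)^{-1}\le1+4\gamma$, we find that $K$ is covered by at most
$(2n+1)^{2n\gamma}\le e^H$ boxes, whose sides satisfy
\begin{equation}\label{eq:sides}
\sum_i\ln\frac{1+t\ell_i}{1+t}\le6n\gamma t .
\end{equation}
For $\ell\ge0$, consider the function
\[
\psi(\ell)=\frac{1+t}{2t}\ln\frac{1+t\ell}{1+t}-\ln\frac{1+\ell}2,\qquad
\psi'(\ell)=\frac{(1-t)(\ell-1)}{2(1+t\ell)(1+\ell)} .
\]
We have $\psi\ge\psi(1)=0$. Moreover, $\psi'\le-c$ on $[0,\frac34]$, and
$\psi'(\ell)\ge c/(1+\ell)$ for $\ell\ge\frac32$. Hence
\begin{equation}\label{eq:psi}
\psi(\ell)\ge c\ln(2+\ell)\qquad\text{whenever }\ell\notin[\tfrac12,2].
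\end{equation}
Inequality \eqref{eq:sides} implies that
\begin{equation}\label{eq:sides2}
\sum_i\ln\frac{1+\ell_i}2+\sum_i\psi(\ell_i)\le4n\gamma\le H .
\end{equation}

Call a box $\Pi$ \emph{small} if $|\Pi-Q|=\prod_i(1+\ell_i)<2^ne^{-3H}$. The body
$T=(1-\frac1n)(K\cap Q)$ lies in $Q$, has volume at least $e^{-H}/4$, and has a
translate inside $\intr K$. By \eqref{eq:RZ}, applied after a slight enlargement
if $\Pi$ is degenerate, a small box is covered by $C2^ne^{-2H}n\ln n$ translates
of $T$. So all the small boxes together are covered by $C2^n$ translates of
$\intr K$.

Now let $\Pi$ be a box that is not small, and let
$I=\{i:\ell_i\notin[\frac12,2]\}$. By \eqref{eq:sides2},
\[
\prod_i(1+\ell_i)\le2^ne^H\qquad\text{and}\qquad\sum_i\psi(\ell_i)\le4H .
\]
Then \eqref{eq:psi} gives $2^{\#I}\le\prod_{i\in I}(2+\ell_i)\le e^{CH}$. For
each $i\in I$, cover the $i$-th side of $\Pi$ by at most $2+\ell_i$ intervals of
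length one. This covers $\Pi$ by at most $e^{CH}$ boxes, whose sides $\ell_i'$
lie in $[\frac12,2]$ and satisfy
\[
\prod_i(1+\ell_i')\le2^{\#I}\prod_i(1+\ell_i)\le2^ne^{CH}.
\]
Thus Proposition \ref{prop:boxes} applies, with $d=CH$, to the set of points of
$K$ that lie in no small box. It covers this set by
$C2^nH\ln^3n\le C2^nn\gamma\ln^4n$ translates of $\intr K$, as required.
\end{proof}

\section{\label{sec:remarks}Concluding remarks}

The proof of Proposition \ref{prop:boxes} uses two measures, for different
purposes. The measure $\nu$ may be a poor fractional covering, wasteful by a
factor exponential in $d$. It serves to identify the points that are hard to
illuminate, and its waste enters only their metric entropy. These points are then
covered by means of Gorodzha's measure, which loses only a constant factor
against $2^n$. This is why Theorem \ref{thm:main} is nearly linear, rather than
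exponential, in $D(K)$.

Our argument does not gain anything for bodies that are exponentially far from
every parallelotope. For those, one expects the fractional covering itself to be
cheaper. Denote by $N_\omega$ the fractional covering number of \cite{AS}.

\begin{question}
Is there a universal constant $c>0$ such that, for all large $n$, every convex
body $K\sub\R^n$ with $N_\omega\left(K,(1-\frac1n)K\right)\ge2^n/n$ satisfies
$\Delta(K)\le n^{1-c}$?
\end{question}

This would be a stability version of the equality case in \cite{Gorodzha}. An
affirmative answer would give $N(K,\intr K)\le C2^nn^{1-c'}$ for all convex
bodies, with a universal $c'>0$. Indeed, the bodies that satisfy the hypothesis
would fall under Theorem \ref{thm:volume}, while for the others the usual
rounding \cite{Naszodi16} already gives $O(2^n\ln n)$.

\medskip

One of the logarithms in Theorem \ref{thm:main} comes from treating the dyadic
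scales one at a time, and the other two come from the size of the cluster
required in Proposition \ref{prop:sum}. We do not expect any of them to be
necessary. In particular, the conjecture predicts a positive answer to the
following question, for which Corollary \ref{cor:subset} gives $C2^n\ln^4n$.

\begin{question}
Can every convex body $K\sub Q$ with $|K|\ge\frac12$ be covered by $C2^n$
translates of its interior?
\end{question}

\begin{thebibliography}{99}

\bibitem{AHZ} D. Aiger, S. Har-Peled and G. \v{Z}u\v{z}i\'c,
\emph{Hadwiger's covering conjecture in three dimensions}, arXiv:2611.32334 (2026).

\bibitem{AS} S. Artstein-Avidan and B. A. Slomka,
\emph{On weighted covering numbers and the Levi--Hadwiger conjecture},
Israel J. Math. \textbf{209} (2015), 125--155.

\bibitem{BK} K. Bezdek and M. A. Khan,
\emph{The geometry of homothetic covering and illumination},
in: Discrete Geometry and Symmetry, Springer, 2018, 1--30.

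\bibitem{CHMT} M. Campos, P. van Hintum, R. Morris and M. Tiba,
\emph{Towards Hadwiger's conjecture via Bourgain slicing}, arXiv:2206.11227 (2022).

\bibitem{FL} Z. Fu and J. Li,
\emph{R\'enyi entropy increments of weighted log-concave sums and differences},
arXiv:2612.29233 (2026).

\bibitem{Gorodzha} Y. Gorodzha,
\emph{Fractional illumination and the optimal exponential rate in Hadwiger's
covering conjecture}, arXiv:2609.23913 (2026).

\bibitem{Hadwiger} H. Hadwiger,
\emph{Ungel\"oste Probleme Nr. 20}, Elem. Math. \textbf{12} (1957), 121.

\bibitem{HSTV} H. Huang, B. A. Slomka, T. Tkocz and B.-H. Vritsiou,
\emph{Improved bounds for Hadwiger's covering problem via thin-shell estimates},
J. Eur. Math. Soc. \textbf{24} (2022), 1431--1448.

\bibitem{KL} B. Klartag and J. Lehec,
\emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound},
Geom. Funct. Anal. \textbf{35} (2025).

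\bibitem{KW} D. J. Kleitman and K. J. Winston,
\emph{On the number of graphs without 4-cycles},
Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{Levi} F. W. Levi,
\emph{\"Uberdeckung eines Eibereiches durch Parallelverschiebung seines offenen
Kerns}, Arch. Math. \textbf{6} (1955), 369--370.

\bibitem{LT} G. Livshyts and K. Tikhomirov,
\emph{Cube is a strict local maximizer for the illumination number},
Discrete Comput. Geom. \textbf{63} (2020), 209--228.

\bibitem{MP} V. D. Milman and A. Pajor,
\emph{Entropy and asymptotic geometry of non-symmetric convex bodies},
Adv. Math. \textbf{152} (2000), 314--335.

\bibitem{Montanari} A. Montanari,
\emph{Estimating random variables from random sparse observations},
Eur. Trans. Telecommun. \textbf{19} (2008), 385--403.

\bibitem{Naszodi09} M. Nasz\'odi,
\emph{Fractional illumination of convex bodies},
Contrib. Discrete Math. \textbf{4} (2009), 83--88.

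\bibitem{Naszodi16} M. Nasz\'odi,
\emph{On some covering problems in geometry},
Proc. Amer. Math. Soc. \textbf{144} (2016), 3555--3562.

\bibitem{OpenAI} OpenAI,
\emph{Translative covering densities of order $n\log n$},
preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Rogers} C. A. Rogers,
\emph{A note on coverings}, Mathematika \textbf{4} (1957), 1--6.

\bibitem{RZ} C. A. Rogers and C. Zong,
\emph{Covering convex bodies by translates of convex bodies},
Mathematika \textbf{44} (1997), 215--218.

\end{thebibliography}

\end{document}
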